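\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjintro}{Conjecture}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\overline{D}}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\Large\bf FLAG MINORS OF TYPE $A$ ARE CHARACTERIZED BY THEIR EQUIVARIANT MULTIPLICITIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
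\maketitle

\begin{abstract}
The morphism $\D$ of Baumann-Kamnitzer-Knutson sends each flag minor of $\CC[N]$ to the inverse of a product of positive roots. Casbi, who proved this in types $A_n$ and $D_4$, conjectured that no other cluster variable has this property. We prove the conjecture in type $A$, in every rank and in a stronger form: the image of an element of the dual canonical basis is a scalar multiple of a Laurent monomial in the roots if and only if this element is a product of weakly separated flag minors. In all simply-laced types, we prove the conjecture for the subalgebras $\CC[N(w)]$ with $w$ fully-commutative. We also show that in types $D$ and $E$ it becomes false once scalar factors are allowed.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\mathfrak g$ be a simple Lie algebra of simply-laced type and let $N$ be a maximal unipotent subgroup of the corresponding group. The ring $\CC[N]$ is a cluster algebra \cite{GLS}, and its cluster monomials belong to the dual canonical basis $\B$ \cite{KKKO}. Outside types $A_1,\dots,A_4$ it has infinitely many cluster variables. Finitely many of them, the \emph{flag minors}, occur in the standard seeds attached to the reduced expressions of the longest element $w_0$ of the Weyl group.

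Baumann-Kamnitzer-Knutson \cite{BKK} introduced an algebra morphism $\D$ from $\CC[N]$ to the field of rational functions in the simple roots, which computes equivariant multiplicities of Mirkovi\'c-Vilonen cycles. The main theorem of Casbi \cite{Casbi} states that in types $A_n$ and $D_4$, every flag minor $x$ satisfies
\begin{equation}\label{hook}
\D(x)=\frac{1}{\prod_{\beta\in\Phi_+}\beta^{n_\beta}}\qquad\text{with } n_\beta\in\mathbb Z_{\ge0},
\end{equation}
and gives a recursion for the denominators. Such formulas are analogues of Nakada's colored hook formula \cite{Nakada}. Casbi-Li \cite{CL} extended the theorem to all simply-laced types. On the basis of computations, Casbi also proposed a converse.

\begin{conjintro}[{\cite[Conjecture 5.11]{Casbi}}]\label{conj}
A cluster variable of $\CC[N]$ satisfies \eqref{hook} if and only if it is a flag minor.
\end{conjintro}

The ``if'' part is the theorem of Casbi and Casbi-Li. The ``only if'' part concerns infinitely many elements at once, and to our knowledge it has remained open. Our main result settles it in type $A$, for the whole dual canonical basis and under a weaker hypothesis. Call \emph{root monomial} a nonzero scalar multiple of $\prod_{\beta\in\Phi_+}\beta^{m_\beta}$, where the $m_\beta$ are integers of arbitrary sign.

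\begin{thmintro}\label{thmA}
Assume $\mathfrak g$ is of type $A$, of any rank. For $b\in\B$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\D(b)$ is a root monomial;
\item $\D(b)$ is the inverse of a product of positive roots;
\item $b$ is a product of flag minors indexed by pairwise weakly separated sets.
\end{enumerate}
In particular Conjecture~\ref{conj} holds in type $A$.
\end{thmintro}

The proof is an induction on the rank. We expand $b$ along the Levi subgroup obtained by deleting both ends of the Dynkin diagram, and we compute the second term of this expansion exactly. The image of this term under $\D$ has a pole along the highest root, whose residue is a sum of nonnegative contributions. When $\D(b)$ is a root monomial they all vanish. This allows us to glue the factorizations known in smaller rank into a factorization of $b$.

We do not settle Conjecture~\ref{conj} in types $D$ and $E$. There we prove the two results below. The second one shows that the equivalence between (i) and (iii) is special to type $A$.

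\begin{thmintro}\label{thmFC}
Let $\mathfrak g$ be of any simply-laced type and let $w$ be a fully-commutative element of its Weyl group. If $b\in\B\cap\CC[N(w)]$ and $\D(b)$ is a root monomial, then $b$ is a monomial in the flag minors attached to a reduced expression of $w$. In particular Conjecture~\ref{conj} holds for the cluster variables lying in $\CC[N(w)]$.
\end{thmintro}

\begin{thmintro}\label{thmDE}
In each of the types $D_n$ $(n\ge4)$, $E_6$, $E_7$, $E_8$, there is a cluster variable which is not a flag minor and whose image under $\D$ is $2$ divided by a product of positive roots.
\end{thmintro}

Section~\ref{remind} collects the facts we need about $\B$, $\D$ and weak separation. Section~\ref{plan} gives two examples and the structure of the proof of Theorem~\ref{thmA}. Sections~\ref{cuts} and~\ref{subleading} develop the two tools of this proof, which is completed in Section~\ref{induction}. Theorems~\ref{thmFC} and~\ref{thmDE} are proved in Section~\ref{other}.

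\section{The dual canonical basis and the morphism $\D$}\label{remind}

This section fixes notation and states the known results on which we rely.

\subsection{Positivity}

Let $I$ index the simple roots $\alpha_i$. We also write $e_i$ for the derivation of $\CC[N]$ given by $(e_if)(g)=\frac{d}{dt}f(g\exp(te_i))|_{t=0}$. The flag minors are the matrix coefficients $g\mapsto\langle v_{\omega_i}^*,g\,v_{w\omega_i}\rangle$ with $w\omega_i\neq\omega_i$. We write $f\succcurlyeq f'$ when $f-f'$ is a nonnegative linear combination of elements of $\B$. For $J\subset I$, each $g\in N$ is uniquely a product $g=ul$, with $u$ in the unipotent radical $U_J$ of the standard parabolic subgroup and $l$ in the maximal unipotent subgroup $N_J$ of its Levi factor.

\begin{enumerate}[label=(P\arabic*)]
\item The structure constants of the product and the coproduct of $\CC[N]$ in the basis $\B$ are nonnegative integers \cite[Chapter 14]{Lusztig}. In particular $f\succcurlyeq0$ implies $e_if\succcurlyeq0$, and likewise for left derivatives.
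\item The algebra $\bigcap_{j\in J}\ker e_j$ of functions of $u$ is spanned by a subset $\B^J$ of $\B$. The algebra of functions of $l$ is spanned by a subset $\B_J$ of $\B$, which is the dual canonical basis of $\CC[N_J]$. The elements of $\B\setminus\B_J$ vanish on $N_J$ \cite[Chapter 14]{Lusztig}.
\item Cluster monomials belong to $\B$ \cite{KKKO}. Cluster variables are irreducible and pairwise non-proportional \cite{GLSfact}.
\end{enumerate}

As in \cite{HL}, it follows that \emph{the Laurent expansion of any $f\succcurlyeq0$ in any cluster has nonnegative coefficients}. Indeed, clearing denominators gives an element $\succcurlyeq0$ written as a combination of distinct elements of $\B$.

In the conventions of \cite{Casbi}, the algebra morphism of \cite{BKK} is
\begin{equation}\label{defD}
\D(f)=\sum_{(j_1,\dots,j_r)}\frac{(e_{j_r}\cdots e_{j_1}f)(1)}{\alpha_{j_1}(\alpha_{j_1}+\alpha_{j_2})\cdots(\alpha_{j_1}+\dots+\alpha_{j_r})}.
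\end{equation}
Evaluating at positive values of the $\alpha_i$ and using (P1), we get
\begin{equation}\label{faithful}
f\succcurlyeq0\ \text{ and }\ \D(f)=0\quad\Longrightarrow\quad f=0 .
\end{equation}

\subsection{Leading terms}

Grade $\CC[N_J]$ by height. For $f\ne0$, let $\deg_Jf$ be the degree of $f(ul)$ in $l$ and let $\lt_Jf$ be its component of top degree. Thus $\deg_Jf$ is the largest $r$ such that $e_{j_r}\cdots e_{j_1}f\neq0$ for some $j_1,\dots,j_r\in J$. By (P1), $f\succcurlyeq f'\succcurlyeq0$ implies $\deg_Jf\ge\deg_Jf'$. The first part of the next lemma is a form of a standard factorization (compare \cite{Kimura,TW}).

\begin{lem}\label{lead}
\begin{enumerate}[label=(\alph*)]
\item There is a bijection $\B\to\B^J\times\B_J$, $b\mapsto(b^J,b_J)$, such that $\lt_Jb=b^Jb_J$.
\item If $f\succcurlyeq0$, $b\in\B$ and $\lt_Jf=\lt_Jb$, then $f\succcurlyeq b$.
\item If $J\subset J'$, then $(b_{J'})_J=b_J$ and $(b_{J'})^J=(b^J)_{J'}$.
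\item If $\D(b)$ is a root monomial, then so is $\D(b_J)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $V_d$ be the space of functions of degree at most $d$. It has a basis formed by the products $b'b''$ with $b'\in\B^J$, $b''\in\B_J$ and $\hgt b''\le d$. These products are $\succcurlyeq0$, so the elements of $\B$ occurring in them lie in $V_d$. Hence $V_d$ is spanned by a subset of $\B$. We obtain two bases of $V_d/V_{d-1}$, and the products have nonnegative integer coordinates in the one coming from $\B$.

Conversely, let $b\in\B$ have degree $d$, and write $b(gl)=\sum_{b''\in\B_J}f_{b''}(g)\,b''(l)$. By (P1), each $f_{b''}$ is a nonnegative integer combination of elements of $\B$. If $\hgt b''=d$, then $f_{b''}$ is killed by the $e_j$, $j\in J$, so it only involves $\B^J$. Taking $g=u$, we see that $\lt_Jb$ is a nonnegative integer combination of products $b'b''$. Two mutually inverse matrices with nonnegative integer entries are permutation matrices.

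(b) The elements of $\B$ occurring in $f$ have degree at most $\deg_Jf$. By (a), the only one of that degree is $b$, with coefficient $1$.

(c) By (b) we have $b^{J'}b_{J'}\succcurlyeq b$, so $\deg_J(\lt_{J'}b)\ge\deg_Jb$. Write $g=u'vl$ with $u'\in U_{J'}$, $v\in U_J\cap N_{J'}$ and $l\in N_J$. The inequality shows that $b$ has a nonzero component which is of top degree both in $(v,l)$ and in $l$. This component equals $\lt_J\lt_{J'}b$ as well as $\lt_{J'}\lt_Jb$. Thus
\[
b^{J'}\cdot(b_{J'})^J\cdot(b_{J'})_J=(b^J)^{J'}\cdot(b^J)_{J'}\cdot b_J .
\]
On each side the three factors are elements of $\B$ depending on $u'$, $v$ and $l$ respectively, so they agree.

(d) Replace $\alpha_j$ by $\varepsilon\alpha_j$ for $j\in J$. For $b'\in\B^J$, every nonempty word contributing to \eqref{defD} has $j_1\notin J$, so $\D(b')$ is regular and nonzero at $\varepsilon=0$. For $b''\in\B_J$, the function $\D(b'')$ is multiplied by $\varepsilon^{-\hgt b''}$. Hence the lowest coefficient of $\D(b)$ in $\varepsilon$ is $\D(b^J)|_{\varepsilon=0}\cdot\D(b_J)$. If $\D(b)$ is a root monomial, this coefficient is a function of the $\alpha_i$, $i\notin J$, times a Laurent monomial in the roots supported on $J$. Separating the variables gives the claim.
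\end{proof}

\subsection{Flag minors in type $A$}

Let $N$ be the group of upper unitriangular $n\times n$ matrices and write $\alpha_i=x_i-x_{i+1}$. For $K\subset[n]:=\{1,\dots,n\}$, let $\Delta_K$ be the minor with rows $1,\dots,|K|$ and columns $K$. It equals $1$ on $N$ when $K$ is an initial interval. The remaining $\Delta_K$ are the flag minors, and they are pairwise distinct.

By \eqref{defD}, the morphism $\D$ is evaluation at the matrix with entries $\prod_{i\le h<k}(x_h-x_k)^{-1}$ for $i\le k$. This is the Vandermonde matrix $((-x_k)^{i-1})$, multiplied on the left by a lower unitriangular matrix, and with its $k$th column divided by $\prod_{h<k}(x_h-x_k)$. One recovers the hook formula of \cite{Nakada,Casbi}:
\begin{equation}\label{vdm}
\D(\Delta_K)=\prod_{i<k,\ i\notin K,\ k\in K}\frac1{x_i-x_k}.
\end{equation}

Two sets $K,L$ are \emph{weakly separated} \cite{LZ} if, possibly after exchanging them, $|K|\le|L|$ and no element of $K\setminus L$ lies between two elements of $L\setminus K$. An initial or final interval is weakly separated from every set.

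\begin{enumerate}[label=(W\arabic*)]
\item Two quantum flag minors $q$-commute if and only if their index sets are weakly separated \cite{LZ}. Consequently, if a product of flag minors belongs to $\B$, then the index sets are pairwise weakly separated, since simple quiver Hecke modules with a simple product commute \cite{KKKO}.
\item The maximal families of pairwise weakly separated subsets of $[n]$ all have cardinality $\binom{n+1}2+1$ \cite{DKK,OPS}. They are connected to one another by square moves of plabic graphs \cite[Theorems 1.3--1.5]{OPS}, which are cluster mutations. Thus the nonconstant minors of such a family form a cluster of $\CC[N]$.
\end{enumerate}

\section{Root monomials and products of flag minors}\label{plan}

We illustrate Theorem~\ref{thmA} and reduce it to the statement which is proved by induction.

\begin{ex}\label{exA3}
Take $n=4$. The cluster variable $b=\Delta_{3}\Delta_{124}-\Delta_4$ is not a flag minor, and
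\[
\D(b)=\frac{\alpha_1+2\alpha_2+\alpha_3}{\alpha_2(\alpha_1+\alpha_2)(\alpha_2+\alpha_3)(\alpha_1+\alpha_2+\alpha_3)}
\]
is not a root monomial \cite[Example 5.2]{Casbi}.
\end{ex}

\begin{ex}
The sets $\{1,4\}$ and $\{2,3\}$ are weakly separated, so $\Delta_{14}\Delta_{23}\in\B$. These two minors do not lie in a common standard seed. Hence the monomials in standard seeds do not exhaust the elements described by Theorem~\ref{thmA}.
\end{ex}

\begin{thm}\label{main}
In type $A$, if $b\in\B$ and $\D(b)$ is a root monomial, then $b$ is a product of flag minors.
\end{thm}

This implies Theorem~\ref{thmA}. Together with (W1) it gives (i)$\Rightarrow$(iii), while (iii)$\Rightarrow$(ii) follows from \eqref{vdm} and (ii)$\Rightarrow$(i) is trivial. By (P3), a cluster variable which is a product of flag minors is a flag minor.

The proof of Theorem~\ref{main} has three parts. Let $J$ be the set of inner nodes of the Dynkin diagram.
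\begin{itemize}
\item Given a weakly separated family for $N_J$, we define \emph{cuts}, each of which divides the sets of a given size into a lower and an upper part. We show that certain divisions are necessarily realized by cuts (Proposition~\ref{exact}).
\item When $b_J$ is a product of flag minors, we express the component of $b$ of degree $\deg_Jb-1$ in terms of cuts (Proposition~\ref{formula}).
\item When $\D(b)$ is a root monomial, we find a product $M$ of flag minors with the same two top components as $b$. We deduce that $\D(M)=\D(b)$, and then that $M=b$.
\end{itemize}

\section{Cuts of a weakly separated family}\label{cuts}

In this section the minors are regarded as functions on the space of all $m\times m$ matrices $(g_{ik})$. Fix a maximal weakly separated family $\C$ of subsets of $[m]$, and let $\C_j$ consist of its members of size $j$. It contains
\[
B_j=\{1,\dots,j\}\qquad\text{and}\qquad T_j=\{m-j+1,\dots,m\}.
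\]
Let $1\le j\le m-1$. For $|K|=j$, let $\Delta'_K$ be the minor with columns $K$ and rows $B'_j=\{1,\dots,j-1,j+1\}$, and put
\[
\psi_K=\Delta'_K/\Delta_K,\qquad W_j=\psi_{T_j}-\psi_{B_j}.
\]
Each $\psi_K$ is homogeneous of degree $-1$ in row $j$, of degree $1$ in row $j+1$ and of degree $0$ in the other rows. Left multiplication by a lower unitriangular matrix $h$ adds $h_{j+1,j}$ to $\psi_K$, and it fixes $W_j$ and all the $\Delta_L$.

On upper unitriangular matrices we have $\psi_{B_j}=0$ and $W_j=\Delta'_{T_j}/\Delta_{T_j}$. Here $\Delta'_{T_j}\succcurlyeq0$, because it is a left derivative of $\Delta_{T_j}$. By (W2) and the Gauss decomposition, $W_j$ is therefore a Laurent polynomial with nonnegative coefficients in the $\Delta_L$, $L\in\C$. We call its terms, coefficients included, the \emph{cuts of level $j$}:
\[
W_j=\sum_c c .
\]
Functions of this kind occur as summands of superpotentials; compare \cite{MR}.

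Let $\rho_{ik}=\sum_h g_{kh}\,\partial/\partial g_{ih}$ and $\gamma_{ik}=\sum_h g_{hk}\,\partial/\partial g_{hi}$. These derivations replace row $i$ by row $k$, respectively column $i$ by column $k$. The semiclassical limit of the algebra of quantum matrices is the Poisson bracket
\[
\{f,f'\}=\sum_{i\ne k}\sgn(k-i)\big(\rho_{ik}f\cdot\rho_{ki}f'+\gamma_{ik}f\cdot\gamma_{ki}f'\big).
\]
For $K\in\C_j$, consider the derivation $\partial_K=\Delta_K^{-1}\{\Delta_K,\cdot\}$ and the operator $\pi_K=(\mathrm{id}+\partial_K)/2$. By (W1), each Laurent monomial in the $\Delta_L$, $L\in\C$, is an eigenvector of $\pi_K$.

\begin{lem}\label{proj}
We have $\pi_K\psi_{B_j}=\psi_{B_j}$ and $\pi_K\psi_K=\pi_K\psi_{T_j}=\psi_K$.
\end{lem}

\begin{proof}
Let $(L,\sigma)$ be one of $(B_j,-1)$, $(K,0)$, $(T_j,1)$. Take $f=\Delta_K$ and $f'\in\{\Delta_L,\Delta'_L\}$. For $i\ne k$, the product $\rho_{ik}f\cdot\rho_{ki}f'$ vanishes unless $f'=\Delta'_L$ and $(i,k)=(j,j+1)$, in which case it equals $\Delta'_K\Delta_L$. Hence the sum
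\[
\Omega=\sum_{i,k}\rho_{ik}f\cdot\rho_{ki}f'=\sum_{i,k}\gamma_{ik}f\cdot\gamma_{ki}f'
\]
equals $j\Delta_K\Delta_L$ for $f'=\Delta_L$, and $(j-1)\Delta_K\Delta'_L+\Delta'_K\Delta_L$ for $f'=\Delta'_L$. (The two expressions of $\Omega$ agree for all $f,f'$, as one sees by expanding them.)

For $i\neq k$, the product $\gamma_{ik}f\cdot\gamma_{ki}f'$ vanishes unless $i\in K\setminus L$ and $k\in L\setminus K$, and then $\sgn(k-i)=\sigma$. So the column part of $\{f,f'\}$ is $\sigma(\Omega-\kappa ff')$, where $\kappa=|K\cap L|$. We obtain
\[
\partial_K\Delta_L=\sigma(j-\kappa)\Delta_L,\qquad
\partial_K\Delta'_L=\sigma(j-1-\kappa)\Delta'_L+(1+\sigma)\psi_K\Delta_L .
\]
Thus $\partial_K\psi_L=(1+\sigma)\psi_K-\sigma\psi_L$, which gives the three formulas.
\end{proof}

By the lemma, $\pi_KW_j=\psi_K-\psi_{B_j}=\pi_K^2W_j$. Hence each cut $c$ satisfies either $\pi_Kc=c$ or $\pi_Kc=0$. We say that $K$ lies \emph{above} $c$ in the first case and \emph{below} $c$ in the second. Then
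\begin{equation}\label{psi}
\psi_K=\psi_{B_j}+\sum_{c\,:\ K\text{ above }c}c .
\end{equation}
The $\Delta_K$ are distinct irreducible polynomials and $\Delta_K\nmid\Delta'_K$, so the $\psi_K$ are pairwise distinct. Therefore any two elements of $\C_j$ are separated by some cut.

\begin{prop}\label{exact}
Let $\mathcal A,\mathcal A'$ be disjoint nonempty subsets of $\C_j$. Assume that for each cut $c$ of level $j$, all of $\mathcal A$ lies below $c$ or all of $\mathcal A'$ lies above $c$. Then some cut has both properties.
\end{prop}

\begin{proof}
For a nonempty $\mathcal E\subset\C_j$, let $\Psi_{\mathcal E}$ be the sum of $\psi_{B_j}$ and of the cuts above which all of $\mathcal E$ lies. By Lemma~\ref{proj} and \eqref{psi}, we have $\Psi_{\mathcal E}=\big(\prod_{K\in\mathcal E}\pi_K\big)\psi_L$ for any $L\in\mathcal E$. So the denominator of $\Psi_{\mathcal E}$ only involves the $\Delta_K$ with $K\in\mathcal E$.

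Suppose that no cut has both properties. Then all of $\mathcal A'$ lies above $c$ if and only if some element of $\mathcal A$ lies above $c$. By inclusion-exclusion,
\[
\Psi_{\mathcal A'}=\sum_{\emptyset\ne\mathcal E\subset\mathcal A}(-1)^{|\mathcal E|-1}\Psi_{\mathcal E}.
\]
The two sides have coprime denominators, so $\Psi_{\mathcal A'}$ is a polynomial. It has degree $-1$ in row $j$, hence it is zero. This is impossible, since left multiplication by $h$ adds $h_{j+1,j}$ to it.
\end{proof}

Now let $K_1,\dots,K_r$ be a list of elements of $\C_j$, with repetitions allowed. For a cut $c$ of level $j$, put
\[
Z(c)=\{s\in[r]: K_s\text{ lies below }c\}.
\]
A subset $A\subset[r]$ is a \emph{split} if for every $c$ we have $A\subset Z(c)$ or $Z(c)\subset A$. Writing $t_+=\max(t,0)$, this means that $|A\setminus Z(c)|=(|A|-|Z(c)|)_+$ for every $c$.

\begin{cor}\label{splits}
Let $0\le k_0\le k_1\le r$.
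\begin{enumerate}[label=(\alph*)]
\item If there are splits of cardinalities $k_0$ and $k_1$, then there are nested splits $A_0\subset A_1$ of these cardinalities.
\item Assume that some split $A$ satisfies $k_0<|A|<k_1$, and that no cut satisfies $k_0<|Z(c)|<k_1$. Then there are sets $A_0\subset A_1$ of cardinalities $k_0$ and $k_1$ such that every set $A'$ with $A_0\subset A'\subset A_1$ is a split.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Let $A_0,A_1$ be splits of cardinalities $k_0,k_1$ with $A_0\not\subset A_1$. Pick $s\in A_0\setminus A_1$ and $t\in A_1\setminus A_0$. A set $Z(c)$ containing exactly one of $s,t$ would be incomparable with $A_0$ or with $A_1$. So the transposition of $s$ and $t$ preserves every $Z(c)$, and we may replace $s$ by $t$ in $A_0$. We repeat this until $A_0\subset A_1$.

(b) Let $C_0$ be the union of the $Z(c)$ of cardinality at most $k_0$, and let $C_1$ be the intersection in $[r]$ of the other $Z(c)$. Then $C_0\subset A\subset C_1$, and every set between $C_0$ and $C_1$ is a split. It suffices to show that $|C_0|\le k_0$ and $|C_1|\ge k_1$. Otherwise some $C\in\{C_0,C_1\}$ satisfies $k_0<|C|<k_1$. Whether $s$ belongs to $C$ only depends on $K_s$. So $\{K_s:s\in C\}$ and $\{K_s:s\notin C\}$ are disjoint and nonempty, and they satisfy the hypothesis of Proposition~\ref{exact}. Hence $C=Z(c)$ for some cut $c$, a contradiction.
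\end{proof}

\section{The subleading term}\label{subleading}

We now expand elements of $\B$ along the inner nodes of the Dynkin diagram. Let $n=m+2\ge3$. We index rows and columns by $0,1,\dots,m,\infty$, where $\infty$ stands for $m+1$. The nodes are $0,\dots,m$ and we take $J=\{1,\dots,m-1\}$, so that $N_J$ is the unitriangular group on the index set $[m]$. We drop $J$ from $\deg_J$ and $\lt_J$.

A nonzero rational function $f$ on $N$ has an expansion $f=f_d+f_{d-1}+\cdots$ by decreasing degree in $l$, with $f_d=\lt f$. We set
\[
\sub f=f_{d-1}/f_d,\qquad\text{so that}\qquad \sub(ff')=\sub f+\sub f' .
\]

\subsection{Expansion of the flag minors}

A \emph{label} is a subset $\lambda$ of $\{0,\infty\}$. The four labels are written $0$, $\emptyset$, $0\infty$ and $\infty$. For $K\subset[m]$ we put $K^\lambda=K\cup\lambda$, and we call $j=|K|$ the \emph{level} of this set. By the Cauchy-Binet formula,
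\[
\Delta_{K^\lambda}(ul)=\sum_{H\subset[m],\ |H|=j}\Delta_{H^\lambda}(u)\det(l_{H,K}).
\]
The two top components come from $H=B_j$ and $H=B'_j$. Hence
\begin{equation}\label{CB}
\lt\Delta_{K^\lambda}=\Delta_{B_j^\lambda}(u)\,\Delta_K(l),\qquad
\sub\Delta_{K^\lambda}=\chi_j^\lambda\,\psi_K(l),\qquad
\chi_j^\lambda:=\frac{\Delta_{B'_j\cup\lambda}(u)}{\Delta_{B_j\cup\lambda}(u)},
\end{equation}
except that $\sub\Delta_{K^\lambda}=0$ at levels $0$ and $m$.

The free entries of $u$ are $\xi_i=u_{0i}$ and $\eta_i=u_{i\infty}$ for $i\in[m]$, and $\zeta=u_{0\infty}$. The nonconstant minors $\Delta_{B_j^\lambda}$ are
\begin{gather*}
X_j:=\Delta_{B_j^\emptyset}=(-1)^{j-1}\xi_j,\qquad Y_j:=\Delta_{B_{j-1}^{0\infty}}=\eta_j\qquad(1\le j\le m),\\
F_j:=\Delta_{B_j^\infty}=(-1)^j\Big(\zeta-\sum_{i\le j}\xi_i\eta_i\Big)\qquad(0\le j\le m).
\end{gather*}
They satisfy $X_jY_j=F_{j-1}+F_j$. Expanding the determinants $\Delta_{B'_j\cup\lambda}(u)$ in the same way gives, for $1\le j\le m-1$,
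\[
\chi_j^0=0,\qquad\chi_j^\emptyset=-\frac{X_{j+1}}{X_j},\qquad\chi_j^{0\infty}=-\frac{Y_j}{Y_{j+1}},\qquad\chi_j^\infty=-\frac{X_{j+1}Y_j}{F_j}.
\]
Put $V_j=-\chi_j^\infty$, $\sigma_j=F_{j-1}/(X_jY_j)$ and $\tau_j=F_{j+1}/(X_{j+1}Y_{j+1})$. Then
\begin{gather*}
1-\sigma_j=\frac{F_j}{X_jY_j},\qquad 1-\tau_j=\frac{F_j}{X_{j+1}Y_{j+1}},\\
\chi_j^\emptyset-\chi_j^\infty=V_j\sigma_j,\qquad\chi_j^{0\infty}-\chi_j^\infty=V_j\tau_j .
\end{gather*}

Choose $R_j\in\{X_j,Y_j\}$ for each $j\in[m]$. A label $\lambda$ is \emph{admissible at level $j$} if $\Delta_{B_j^\lambda}$ is $1$, $F_j$ or one of $R_1,\dots,R_m$. For $1\le j\le m-1$, multiply $V_j$ by $\sigma_j+(1-\sigma_j)$ if $R_j=X_j$, and by $\tau_j+(1-\tau_j)$ if $R_{j+1}=Y_{j+1}$. After expanding, we have written
\[
V_j=\sum_v v
\]
as a sum of one, two or four distinct Laurent monomials in the $F_i$ and $R_i$. We call them the \emph{outer terms of level $j$}. Let $S(v)$ be the set of labels consisting of $0$, of $\emptyset$ if $v$ was formed with the factor $\sigma_j$, and of $0\infty$ if $v$ was formed with the factor $\tau_j$. For every admissible label $\lambda$ we then have
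\begin{equation}\label{chi}
\chi_j^\lambda-\chi_j^\infty=\sum_{v\,:\ \lambda\in S(v)}v .
\end{equation}

\subsection{Two clusters}

Let $\C$ be as in Section~\ref{cuts}. With $0\le j\le m$ and $\lambda$ running over the labels admissible at level $j$, set
\[
\C^+=\{K^\infty:K\in\C\}\cup\{B_j^\lambda\},\qquad\C^-=\{K^0:K\in\C\}\cup\{T_j^\lambda\}.
\]

\begin{lem}\label{clusters}
The families $\C^+$ and $\C^-$ are maximal weakly separated. The set $\B^J$ consists of the monomials in the $F_j,X_j,Y_j$ which contain no pair $X_j,Y_j$.
\end{lem}

\begin{proof}
The sets $K^\infty$ are pairwise weakly separated, and $B_j^0$ is an initial interval. The sets $B_j^\emptyset$ and $K^\infty$ both omit $0$, while $B_j^{0\infty}$ and $K^\infty$ both contain $\infty$. In each case, deleting this index makes the first set an initial interval. Two sets $B_i^\lambda$ with the same label are nested. Finally, compare $B_j^\emptyset$ and $B_i^{0\infty}$. They are nested if $i\ge j$, and they are not both present if $i=j-1$. If $i\le j-2$, then $|B_i^{0\infty}|\le|B_j^\emptyset|$ and $B_i^{0\infty}\setminus B_j^\emptyset=\{0,\infty\}$.

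So $\C^+$ is weakly separated. It is maximal because its cardinality is $|\C|+2m+3=\binom{m+3}2+1$. The case of $\C^-$ follows by the reflection $i\mapsto m+1-i$.

The monomials in the statement are therefore cluster monomials, and they lie in $\B^J$. They span $\CC[U_J]$ because $X_jY_j=F_{j-1}+F_j$.
\end{proof}

The $F_j$, the $R_j$ and the nonconstant $\Delta_K(l)$, $K\in\C$, are algebraically independent. Let $\Gamma$ be the group of Laurent monomials in them, and write $\varphi\ge\varphi'$ if $\varphi-\varphi'$ is a nonnegative combination of elements of $\Gamma$. By \eqref{CB}, the map $\lt$ is a bijection from the Laurent monomials in the cluster of $\C^+$ onto $\Gamma$, and the same holds for $\C^-$.

\begin{lem}\label{pos}
Let $f\succcurlyeq0$. If $\deg f\le d$, then $f_d\ge0$. If $\lt f=\lt\mu$ for a Laurent monomial $\mu$ in one of these two clusters, then $\sub f\ge\sub\mu$.
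\end{lem}

\begin{proof}
The Laurent expansion of $f$ has nonnegative coefficients, and distinct Laurent monomials have distinct leading terms. This proves the first assertion. In the situation of the second one, we get
\begin{equation}\label{expand}
f=\mu\Big(1+\sum_{\deg\nu<0}a_\nu\nu\Big),\qquad\sub f-\sub\mu=\sum_{\deg\nu=-1}a_\nu\lt\nu ,
\end{equation}
where the $\nu$ are Laurent monomials in the cluster and $a_\nu\ge0$.
\end{proof}

\subsection{The formula for the subleading term}\label{data}

Let $b\in\B$ be such that $b_J$ is a product of flag minors of $N_J$. By (W1), we may choose $\C$ containing their index sets. By Lemma~\ref{clusters}, we may choose the $R_j$ so that $b^J$ is a monomial in the $F_j$ and $R_j$. For each level $j$, there are then sets $K_{j,1},\dots,K_{j,r}\in\C_j$ and admissible labels $\lambda_{j,1},\dots,\lambda_{j,r}$ such that
\[
b_J=\prod_{j,s}\Delta_{K_{j,s}}(l),\qquad b^J=\prod_{j,s}\Delta_{B_j\cup\lambda_{j,s}} .
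\]
The lists are padded with copies of the set $B_j$ and of the label $0$, which contribute trivial factors. We take $r$ at least equal to the total number of nontrivial factors of $b_J$ and $b^J$.

The labels of each level can be listed in any order. Each choice of these orders gives a product of flag minors
\[
M=\prod_{j,s}\Delta_{K_{j,s}\cup\lambda_{j,s}},
\]
which we call a \emph{matching} for $b$. It satisfies $\lt M=\lt b$, so $M\succcurlyeq b$ by Lemma~\ref{lead}(b). For an outer term $v$ and a cut $c$ of level $j$, put
\[
A(v)=\{s:\lambda_{j,s}\in S(v)\},\qquad Z(c)=\{s:K_{j,s}\text{ lies below }c\}.
\]
The set $A(v)$ depends on the matching, but its cardinality $k(v)$ does not. We also use the following Laurent monomials in the clusters of $\C^+$ and $\C^-$, whose leading terms are both equal to $\lt b$:
\[
\mu^+=\prod_{j,s}\frac{\Delta_{K_{j,s}^\infty}\,\Delta_{B_j\cup\lambda_{j,s}}}{\Delta_{B_j^\infty}},\qquad
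\mu^-=\prod_{j,s}\frac{\Delta_{K_{j,s}^0}\,\Delta_{T_j\cup\lambda_{j,s}}}{\Delta_{T_j^0}} .
\]

From now on, cuts are restricted to $N_J$. The symbol $\sum_{v,c}$ denotes the sum over all pairs formed by an outer term and a cut of the same level $j\in\{1,\dots,m-1\}$.

\begin{prop}\label{formula}
We have
\[
\sub b-\sub\mu^+=\sum_{v,c}\big(k(v)-|Z(c)|\big)_+\,vc .
\]
A matching $M$ satisfies $\sub M=\sub b$ if and only if all its sets $A(v)$ are splits.
\end{prop}

\begin{proof}
The cuts of level $j$ have the same degrees in the rows, so they remain non-proportional after restriction to $N_J$. There they have weight $-\alpha_j$, which distinguishes the levels. Hence the products $vc$ are positive multiples of distinct elements of $\Gamma$.

Recall that $\psi_{B_j}=0$ on $N_J$ and that $\chi_j^0=0$. Equations \eqref{psi}, \eqref{CB} and \eqref{chi} give
\begin{align}
\sub M-\sub\mu^+&=\sum_{j,s}\big(\chi_j^{\lambda_{j,s}}-\chi_j^\infty\big)\psi_{K_{j,s}}=\sum_{v,c}|A(v)\setminus Z(c)|\,vc,\label{subM}\\
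\sub\mu^--\sub\mu^+&=\sum_{j,s}\Big(\big(\chi_j^{\lambda_{j,s}}-\chi_j^\infty\big)W_j-V_j\big(W_j-\psi_{K_{j,s}}\big)\Big)\notag\\
&=\sum_{v,c}\big(k(v)-|Z(c)|\big)\,vc .\notag
\end{align}
By Lemma~\ref{pos}, we have $\sub b\ge\sub\mu^+$ and $\sub b\ge\sub\mu^-$. Moreover $M-b\succcurlyeq0$ has degree at most $\deg b-1$, and its component of that degree is $(\lt b)(\sub M-\sub b)$. So the same lemma gives $\sub M\ge\sub b$.

It follows that $\sub b-\sub\mu^+=\sum_{v,c}a_{v,c}\,vc$, where
\[
\big(k(v)-|Z(c)|\big)_+\le a_{v,c}\le|A(v)\setminus Z(c)|
\]
for every matching. For a given pair $(v,c)$, we can order the labels so that $A(v)$ is comparable with $Z(c)$, and then the two bounds coincide. This proves the formula. The last assertion follows by comparing it with \eqref{subM}.
\end{proof}

\section{The inductive step in type $A$}\label{induction}

This section contains the proof of Theorem~\ref{main}. We keep the notation of Section~\ref{subleading}, and we first relate subleading terms to the morphism $\D$. Substitute
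\[
x_0=p,\qquad x_i=\varepsilon y_i\quad(i\in[m]),\qquad x_\infty=-q .
\]
Define an algebra morphism $\ev$ on $\CC[U_J]\otimes\CC[N_J]$ as follows. On $\CC[N_J]$ it is $\D$, written in the variables $y_i$. On $\CC[U_J]$ it is given by
\[
\ev X_j=p^{-j},\qquad\ev Y_j=q^{j-1-m},\qquad\ev F_j=\frac{p^{-j}q^{j-m}}{p+q},
\]
which respects the relations $X_jY_j=F_{j-1}+F_j$. By \eqref{vdm}, every Laurent monomial $\nu$ in flag minors satisfies
\[
\D(\nu)=\varepsilon^{-\deg\nu}\big(\ev(\lt\nu)+O(\varepsilon)\big).
\]
If $f$ is $b$ or one of its matchings, \eqref{expand} therefore gives
\begin{equation}\label{first}
\frac{\D(f)}{\D(\mu^+)}=1+\varepsilon\,\ev(\sub f-\sub\mu^+)+O(\varepsilon^2).
\end{equation}

\begin{lem}\label{mono}
Let $h$ be a root monomial such that $h=1+\varepsilon\varphi+O(\varepsilon^2)$. Then $\varphi$ has no pole along $p+q=0$. If $\varphi=0$, then $h=1$.
\end{lem}

\begin{proof}
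The positive roots are $\varepsilon(y_i-y_k)$, $p-\varepsilon y_i$, $q+\varepsilon y_i$ and $p+q$. Since the lowest coefficient of $h$ is $1$, only roots of the second and third kinds occur, and
\[
h=\prod_i(1-\varepsilon y_i/p)^{a_i}(1+\varepsilon y_i/q)^{a'_i}
\]
for some integers $a_i,a'_i$. Thus $\varphi=\sum_i(-a_i/p+a'_i/q)\,y_i$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use induction on $n$. For $n\le2$, every element of $\B$ is a product of flag minors. Let $n=m+2\ge3$ and assume that $\D(b)$ is a root monomial. Put $J'=J\cup\{0\}$ and $J''=J\cup\{m\}$. By Lemma~\ref{lead}(d) and the induction hypothesis, $b_J$, $b_{J'}$ and $b_{J''}$ are products of flag minors of $N_J$, $N_{J'}$ and $N_{J''}$. In particular Section~\ref{data} applies to $b$.

At a given level $j\in\{1,\dots,m-1\}$, let $n_\lambda$ be the number of occurrences of the label $\lambda$, and put
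\[
k_0=n_0,\qquad k'=n_0+n_{0\infty},\qquad k''=n_0+n_\emptyset,\qquad k_1=n_0+n_\emptyset+n_{0\infty}.
\]

\smallskip
\noindent\textbf{At each level there are splits of cardinalities $k'$ and $k''$.}
Consider $b'=b_{J'}$ as an element of $\B$. By the Cauchy-Binet formula, $\lt_{J'}\Delta_{B_j\cup\lambda}$ is the product of $\Delta_{B_j\cup(\lambda\setminus\{\infty\})}$ and of a function on $U_{J'}$. So by Lemma~\ref{lead}(c), we may attach to $b'$ the same sets $K_{j,s}$ as to $b$, the labels $\lambda_{j,s}\setminus\{\infty\}$, and the choice $R_i=X_i$ for all $i$. The outer term $v=V_j(1-\sigma_j)$ then has $S(v)=\{0\}$ and $k(v)=k'$.

The flag minors of $N_{J'}$ are flag minors of $N$, so $b'$ is a product of minors $\Delta_{K^\lambda}$. By \eqref{CB} and unique factorization of $\lt b'$, the nontrivial sets and labels in this product are those of our lists. By the choice of $r$, it follows that $b'$ is one of its own matchings. Proposition~\ref{formula} shows that the corresponding set $A(v)$ is a split, of cardinality $k'$.

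The same argument applies to $b_{J''}$. The flag minors of $N_{J''}$ are the $\Delta_{K^\lambda}$ with $0\in\lambda$. The labels are now $\lambda_{j,s}\cup\{0\}$, we choose $R_i=Y_i$ for all $i$, and the outer term $V_j(1-\tau_j)$ gives a split of cardinality $k''$.

\smallskip
\noindent\textbf{If $n_\emptyset$ and $n_{0\infty}$ are both positive at some level, then no cut of this level satisfies $k_0<|Z(c)|<k_1$.}
We return to the choice of the $R_i$ made for $b$. By \eqref{first}, Lemma~\ref{mono} and Proposition~\ref{formula}, the function
\[
\sum_{v,c}\big(k(v)-|Z(c)|\big)_+\ev(v)\ev(c)
\]
has no pole along $p+q=0$. We have
\[
\ev V_j=\frac{p+q}{pq},\qquad\ev\sigma_j=\frac p{p+q},\qquad\ev\tau_j=\frac q{p+q}.
\]
So only the levels with four outer terms can contribute to such a pole. They include all the levels where $n_\emptyset$ and $n_{0\infty}$ are positive. At a level with four outer terms, the values are:
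\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc}
S(v)&\{0\}&\{0,0\infty\}&\{0,\emptyset\}&\{0,\emptyset,0\infty\}\\\hline
k(v)&k_0&k'&k''&k_1\\
(p+q)\ev(v)&1&q/p&p/q&1
\end{array}
\]
Multiply by $p+q$ and set $q=-p$. Writing $z=|Z(c)|$ and summing over the cuts of these levels, we get
\[
\sum_c\Big((k_0-z)_++(k_1-z)_+-(k'-z)_+-(k''-z)_+\Big)\ev(c)=0 .
\]
The coefficient of $\ev(c)$ equals $\min(z-k_0,\,k_1-z,\,n_\emptyset,\,n_{0\infty})$ if $k_0<z<k_1$, and it is $0$ otherwise. By \eqref{vdm}, every $\ev(c)$ is positive when $y_1>\dots>y_m$. So all the coefficients vanish, which proves the claim.

\smallskip
\noindent\textbf{The element $b$ is one of its matchings.}
At each level $j\in\{1,\dots,m-1\}$, we choose sets $A_0\subset A_1$ of cardinalities $k_0$ and $k_1$. If $n_\emptyset$ and $n_{0\infty}$ are both positive, then $k_0<k'<k_1$, and by the two previous steps we can take the sets given by Corollary~\ref{splits}(b). Otherwise $\{k',k''\}=\{k_0,k_1\}$, and we take the nested splits given by Corollary~\ref{splits}(a).

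Place the labels $0$ on $A_0$, the labels $\emptyset$ and $0\infty$ on $A_1\setminus A_0$, and the labels $\infty$ on the remaining indices. Each $A(v)$ lies between $A_0$ and $A_1$, and in the second case it equals one of them. So each $A(v)$ is a split. By Proposition~\ref{formula}, the resulting matching $M$ satisfies $\sub M=\sub b$.

By \eqref{first}, the root monomial $\D(M)/\D(b)$ is $1+O(\varepsilon^2)$. By Lemma~\ref{mono}, it is equal to $1$. Thus $M-b\succcurlyeq0$ and $\D(M-b)=0$, and \eqref{faithful} gives $b=M$.
\end{proof}

\begin{ex}
For the cluster variable of Example~\ref{exA3} we have $m=2$. At level $1$, after discarding trivial factors, the sets are $B_1$ and $T_1$ and the labels are $\emptyset$ and $0\infty$. There is a single cut, with $k_0=0<|Z(c)|=1<k_1=2$. It produces the term $\varepsilon(y_1-y_2)/(p+q)$ in \eqref{first}. This is the factor $1+\alpha_2/(\alpha_1+\alpha_2+\alpha_3)$ of Example~\ref{exA3}.
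\end{ex}

\section{The other simply-laced types}\label{other}

In this last section $\mathfrak g$ is of arbitrary simply-laced type. We prove Theorems~\ref{thmFC} and~\ref{thmDE} and indicate what remains open.

\begin{proof}[Proof of Theorem~\ref{thmFC}]
Fix a reduced expression of $w$. Let $\beta_1,\dots,\beta_r$ be the corresponding enumeration of the inversions $\Phi_+\cap w\Phi_-$, and let $z_1,\dots,z_r$ be the corresponding flag minors. They form a cluster of $\CC[N(w)]$ \cite{GLS} and a part of a cluster of $\CC[N]$. So $b$ is a Laurent polynomial in them with nonnegative coefficients. By the recursion of \cite{Casbi} and \cite[Theorem 2]{CL}, $\D(z_k)$ is $\beta_k^{-1}$ times a Laurent monomial in $\beta_1,\dots,\beta_{k-1}$. Hence
\[
\D(b)=\sum_{\mathbf a}c_{\mathbf a}\,\beta_1^{a_1}\cdots\beta_r^{a_r},\qquad c_{\mathbf a}>0,
\]
where distinct terms of $b$ give distinct vectors $\mathbf a$. All these vectors satisfy $\sum_ka_k=-\hgt b$.

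We claim that for each $\beta\in\Phi_+$, there is a real linear form on the root lattice which vanishes on $\beta$ and is positive on all the inversions other than $\beta$. The forms $h(\gamma)=\hgt\gamma$ and $h'(\gamma)=-\hgt(w^{-1}\gamma)$ are positive on the inversions. If $\beta$ is not an inversion, then $h'(\beta)<0$ and we take $h/h(\beta)-h'/h'(\beta)$. If $\beta$ is an inversion, we take
\[
\gamma\longmapsto\frac{h(\gamma)}{h(\beta)}+\frac{h'(\gamma)}{h'(\beta)}-(\gamma,\beta).
\]
This form vanishes on $\beta$, and it is positive on the inversions $\gamma$ with $(\gamma,\beta)\le0$. If $(\gamma,\beta)=1$, then $\delta=\gamma-\beta$ is a root. As $w$ is fully-commutative, no inversion is a sum of two inversions \cite{FS}, so neither $\delta$ nor $-\delta$ is an inversion. Thus $h(\delta)$ and $h'(\delta)$ have opposite signs, and one of the two fractions exceeds $1$. The claim follows.

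Suppose that $\D(b)$ is a scalar multiple of $\prod\beta^{m_\beta}$. By the claim, no cancellation occurs when one computes the order of $\D(b)$ along a root hyperplane. So $m_\beta=0$ if $\beta$ is not an inversion, and $m_{\beta_k}=\min_{\mathbf a}a_k$. Since $\sum m_\beta=-\hgt b$, there is only one vector $\mathbf a$. Hence $b$ is a multiple of a Laurent monomial in the $z_k$, and by (P3) it is a monomial in them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmDE}]
First let $\mathfrak g$ be of type $D_4$, with trivalent node $3$ and highest root $\theta=\omega_3$. The flag minor $z(g)=\langle v_{\omega_3}^*,g\,v_{w_0\omega_3}\rangle$ has weight $2\theta$, and by \cite[Corollary 8.3]{Casbi},
\[
\D(z)=\frac1{\theta^2\,\Pi},\qquad\text{where }\ \Pi=\prod_{S\subset\{1,2,4\}}\Big(\alpha_3+\sum_{i\in S}\alpha_i\Big).
\]
The left derivative of $z$ in a direction $i\ne3$ is zero. In the direction $3$, it is the unipotent minor $b(g)=\langle v_{s_3\omega_3}^*,g\,v_{w_0\omega_3}\rangle$. So the words contributing to $\D(z)$ in \eqref{defD} are those contributing to $\D(b)$ followed by the letter $3$, with the same coefficients. It follows that
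\[
\D(b)=2\theta\,\D(z)=\frac2{\theta\,\Pi}.
\]
The minor $b$ is a cluster variable by \cite[Section 13]{GLS}, applied to a reduced expression of $w_0$ beginning with $3$. It is not a flag minor, because it does not satisfy \eqref{hook}.

In the other types $D$ and $E$, use a subdiagram of type $D_4$ and complete this reduced expression to one of the longest element. Then $b$ is still a cluster variable, with the same image under $\D$.
\end{proof}

Theorem~\ref{thmDE} does not contradict Conjecture~\ref{conj}, which remains open in types $D$ and $E$ outside the range of Theorem~\ref{thmFC}. It shows that a proof in these types has to use the fact that the numerator in \eqref{hook} is exactly $1$, whereas our arguments only use the absence of zeros outside the root hyperplanes.

\begin{thebibliography}{99}

\bibitem{BKK} P. Baumann, J. Kamnitzer, A. Knutson, \emph{The Mirkovi\'c-Vilonen basis and Duistermaat-Heckman measures}, Acta Math. 227 (2021).

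\bibitem{Casbi} E. Casbi, \emph{Equivariant multiplicities of simply-laced type flag minors}, Represent. Theory 25 (2021), 1049--1092; arXiv:2005.07051.

\bibitem{CL} E. Casbi, J.-R. Li, \emph{Equivariant multiplicities via representations of quantum affine algebras}, Selecta Math. 29 (2023); arXiv:2105.04911.

\bibitem{DKK} V. Danilov, A. Karzanov, G. Koshevoy, \emph{On maximal weakly separated set-systems}, J. Algebraic Combin. 32 (2010); arXiv:0909.1423.

\bibitem{FS} C. K. Fan, J. Stembridge, \emph{Nilpotent orbits and commutative elements}, J. Algebra 196 (1997).

\bibitem{GLS} C. Geiss, B. Leclerc, J. Schr\"oer, \emph{Kac-Moody groups and cluster algebras}, Adv. Math. 228 (2011).

\bibitem{GLSfact} C. Geiss, B. Leclerc, J. Schr\"oer, \emph{Factorial cluster algebras}, Doc. Math. 18 (2013).

\bibitem{HL} D. Hernandez, B. Leclerc, \emph{Cluster algebras and quantum affine algebras}, Duke Math. J. 154 (2010).

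\bibitem{KKKO} S.-J. Kang, M. Kashiwara, M. Kim, S.-j. Oh, \emph{Monoidal categorification of cluster algebras}, J. Amer. Math. Soc. 31 (2018).

\bibitem{Kimura} Y. Kimura, \emph{Remarks on quantum unipotent subgroups and the dual canonical basis}, Pacific J. Math. 286 (2017).

\bibitem{LZ} B. Leclerc, A. Zelevinsky, \emph{Quasicommuting families of quantum Pl\"ucker coordinates}, Amer. Math. Soc. Transl. Ser. 2, vol. 181 (1998).

\bibitem{Lusztig} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem{MR} B. Marsh, K. Rietsch, \emph{The B-model connection and mirror symmetry for Grassmannians}, Adv. Math. 366 (2020).

\bibitem{Nakada} K. Nakada, \emph{Colored hook formula for a generalized Young diagram}, Osaka J. Math. 45 (2008).

\bibitem{OPS} S. Oh, A. Postnikov, D. Speyer, \emph{Weak separation and plabic graphs}, Proc. Lond. Math. Soc. 110 (2015); arXiv:1109.4434.

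\bibitem{TW} P. Tingley, B. Webster, \emph{Mirkovi\'c-Vilonen polytopes and Khovanov-Lauda-Rouquier algebras}, Compos. Math. 152 (2016).

\end{thebibliography}

\end{document}
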